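\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\df}{\coloneqq}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

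\title[Linear relations between multiple $q$-zeta values]{Linear relations between multiple $q$-zeta values\\ have constant coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zudilin conjectured that multiple $q$-zeta values which are linearly dependent over $\CC(q)$ are already linearly dependent over~$\QQ$. We prove this conjecture, and extend it to all levels and to all holomorphic coefficients that are H\"older continuous up to an arc of the unit circle. The main step is to show that, as $q$ tends to~$1$ along a horocycle, a rescaled multiple $q$-zeta value reproduces itself up to a finite Fourier transform and terms of lower weight.
\end{abstract}
\maketitle

\section{Introduction}
By a theorem of Mahler \cite{Ma}, the three Eisenstein series
\[
P=1-24\sum_{m,n\geq1}m\,q^{mn},\quad Q=1+240\sum_{m,n\geq1}m^3q^{mn},\quad R=1-504\sum_{m,n\geq1}m^5q^{mn}
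\]
are algebraically independent over $\CC(q)$. Hence quasimodular forms that are linearly independent over~$\CC$ remain so over $\CC(q)$. For modular forms there is a short reason. Write $\ee(x)\df e^{2\pi ix}$ and $q=\ee(\tau)$, with $\tau$ in the upper half-plane~$\HH$. As the integer~$M$ tends to infinity, the points $q_M=\ee(1/(M-\tau))$ tend to~$1$ along a horocycle, and a modular form~$f$ of weight~$k$ satisfies
\begin{equation}\label{eq:modular}
 (M-\tau)^{-k}f(q_M)=f(q).
\end{equation}
If we evaluate a relation with polynomial coefficients at~$q_M$ and keep the dominant terms, we therefore find a relation with constant coefficients.

Enough of \eqref{eq:modular} survives for series that are not modular. For example, the generating series $f=\sum_{m,n\geq1}q^{mn}$ of the number of divisors satisfies
\begin{equation}\label{eq:divisor}
 (M-\tau)^{-1}f(q_M)=f(q)+\frac{i}{2\pi}\Bigl(\gamma+\log\frac{M}{2\pi}\Bigr)-\frac14+o(1),
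\end{equation}
where $\gamma$ is Euler's constant. We prove a formula of this kind for every series
\begin{equation}\label{eq:Psi}
 \Psi(p_1\otimes\dots\otimes p_r;q)\df\sum_{\substack{0<n_1<\dots<n_r\\ m_1,\dots,m_r\geq1}}\ \prod_{j=1}^rp_j(m_j,n_j)\,q^{m_jn_j}\qquad(|q|<1).
\end{equation}
For monomials $p_1,\dots,p_r$ these sums over partitions are, up to rational factors, the \emph{bi-brackets} of Bachmann \cite{Ba}. Their linear combinations are the \emph{multiple $q$-zeta values} \cite{BK,BvI}, and include all quasimodular forms. Our first result is a conjecture made by Zudilin in \cite[Conjecture~3]{Zu}.

\begin{theorem}\label{thm:zudilin}
Bi-brackets that are linearly dependent over $\CC(q)$ are linearly dependent over~$\QQ$.
\end{theorem}

Mahler's theorem settles the quasimodular case. In depth one, Pupyrev \cite{Pu} proved that $1$ and the series $\sum_{m,n}m^{s-1}q^{mn}$ with $s\geq1$ are linearly independent over $\CC(q)$. In both cases one has an explicit basis to work with. Bi-brackets satisfy many relations over~$\QQ$ (see, e.g., \cite{Ba,Zu,HMW,vI}), and our proof does not require knowing them.

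We prove Theorem~\ref{thm:zudilin} in a stronger form, with congruence conditions on the parts~$n_j$ and the multiplicities~$m_j$. A \emph{quasi-polynomial of period~$N$} is a sum of functions $p(m,n)=\psi(m,n)\,m^in^j$ with $\psi\colon(\ZZ/N\ZZ)^2\to\CC$. We give such a function the \emph{weight} $i+j+1$. Let $\cH_k(N)$ be the part of weight~$k$ of the tensor algebra on the quasi-polynomials of period~$N$. Extend $\Psi$ linearly, with value~$1$ on the empty tensor, and put
\[
 \cZ_k(N)\df\sum_{j=0}^k\Psi\bigl(\cH_j(N)\bigr),\qquad \cZ_k\df\bigcup_{N\geq1}\cZ_k(N),\qquad \cZ\df\bigcup_{k\geq0}\cZ_k,
\]
with $\cZ_{-1}(N)=\cZ_{-1}=0$. Series of this type of level~$N$ were studied by Yuan and Zhao \cite{YZ}.

\begin{theorem}\label{thm:main}
Let $D$ be an open disc centred on the unit circle, and let $r_1,\dots,r_t$ be holomorphic and H\"older continuous on $\Omega=\{q\in D : |q|<1\}$. If $f_1,\dots,f_t\in\cZ$ are linearly independent over~$\CC$ and
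\[
 r_1f_1+\dots+r_tf_t=0\qquad\text{on }\Omega,
\]
then $r_1=\dots=r_t=0$.
\end{theorem}

The usual radial limit $q\to1$, which produces multiple zeta values \cite{BvI}, loses too much information for this purpose: every cusp form vanishes to infinite order in that direction. The limit along a horocycle retains the whole series. To state the result, define the Fourier transform of $p=\psi\,m^in^j$ by
\[
 \widehat p\df\widehat\psi\,m^in^j,\qquad \widehat\psi(m,n)\df\frac1N\sum_{u,v\bmod N}\psi(u,v)\,\ee\Bigl(\frac{un+vm}{N}\Bigr),
\]
and let $w\mapsto\widehat w$ be the linear map on $\cH_k(N)$ that transforms every tensor factor. For $N=1$ it is the identity.

\begin{theorem}\label{thm:limit}
For every $w\in\cH_k(N)$ there are $g_0,\dots,g_J\in\cZ_{k-1}(N)$ with the following property. Let $\tau\in\HH$, and put $q=\ee(\tau)$ and $q_M=\ee\bigl(1/(N^2(M-\tau))\bigr)$. Then, as the integer $M$ tends to $+\infty$,
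\begin{equation}\label{eq:limit}
 \frac{\Psi(w;q_M)}{N^k(M-\tau)^k}=\Psi(\widehat w;q)+\sum_{j=0}^Jg_j(q)(\log M)^j+O\bigl(M^{-1/(2k+5)}\bigr).
\end{equation}
\end{theorem}

In particular, the weight of an element of~$\cZ$ is its order of growth along horocycles (Proposition~\ref{prop:growth}). Theorem~\ref{thm:main} follows by applying this at every root of unity in~$D$.

Limits as in \eqref{eq:limit} are familiar from Zagier's quantum modular forms \cite{Za}. In depth one they go back to Wigert's transformation formula for the series in \eqref{eq:divisor}; see Bettin and Conrey \cite{BC}. Bachmann, Takeyama and Tasaka \cite{BTT} computed the analogous limit of finite sums at $q=\ee(1/M)$. For $N=1$ and $p_j=m^{s_j-1}$ with all $s_j\geq2$, the limit in \eqref{eq:limit} is, up to normalisation, a multiple Eisenstein series in the sense of Gangl, Kaneko and Zagier \cite{GKZ} (see Remark~\ref{rem:MES}). The result closest to Theorem~\ref{thm:limit} is therefore that of Bachmann and Kanno \cite{BKa}, who identify the algebra of multiple Eisenstein series with the associated graded algebra of the corresponding $q$-series; see also \cite{BKM} for bi-multiple Eisenstein series and \cite{Ki} for the modular transformation law. Our proofs do not depend on these works.

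We record three consequences of Theorem~\ref{thm:main}. Recall that a power series is \emph{holonomic} if it satisfies a nontrivial linear differential equation with polynomial coefficients.

\begin{corollary}\label{cor:algebraic}
Every nonconstant element of~$\cZ$ has the unit circle as natural boundary. Elements of~$\cZ$ that are algebraically independent over~$\CC$ are algebraically independent over the field generated by all convergent holonomic power series.
\end{corollary}

The second consequence is a $q$-analogue of the conjecture that there are no linear relations between multiple zeta values of different weights. It concerns the Bradley--Zhao values in their original normalisation,
\[
 \zeta_q(k_1,\dots,k_r)\df\sum_{0<n_1<\dots<n_r}\ \prod_{j=1}^r\frac{q^{(k_j-1)n_j}}{[n_j]^{k_j}},\qquad [n]\df\frac{1-q^n}{1-q}\qquad(k_j\geq1,\ k_r\geq2).
\]

\begin{corollary}\label{cor:BZ}
Let $\mathcal B_k$ be the $\CC$-span of the $\zeta_q(k_1,\dots,k_r)$ with $k_1+\dots+k_r=k$. Then the sum $\sum_k\mathcal B_k$ is direct.
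\end{corollary}

Finally, the coefficients of the series in~$\cZ$ include the divisor sums, Ramanujan's tau function and the partition functions of MacMahon type in \cite{CIO}. There are many identities between their values at one and the same argument. Shifting the arguments produces no further linear identities.

\begin{corollary}\label{cor:shifts}
For $j=1,\dots,t$ let $\sum_nc_j(n)q^n\in\cZ$ and $\pi_j\in\CC[x]$, and let $u_j\geq1$ and $v_j$ be integers such that the fractions $v_j/u_j$ are distinct. If
\[
 \sum_{j=1}^t\pi_j(n)\,c_j(u_jn+v_j)=0
\]
for all large~$n$, then, for every $j$, the $j$th summand vanishes whenever $u_jn+v_j>0$.
\end{corollary}

\begin{question}
Does Theorem~\ref{thm:main} hold for coefficients $r_j$ that are only assumed to be bounded and holomorphic on~$\Omega$?
\end{question}

In Section~\ref{sec:prelim} we collect the series \eqref{eq:Psi} in an ordered product and introduce a ring of functions containing its factors. The tails of this product satisfy a difference equation. We solve it approximately in Section~\ref{sec:solving}, and this turns the product into an absolutely convergent product over half a lattice. In Section~\ref{sec:rows} we evaluate the latter row by row, which proves Theorem~\ref{thm:limit}. Section~\ref{sec:independence} contains the proofs of Theorems~\ref{thm:zudilin} and~\ref{thm:main} and of the corollaries. Some values of the lower-weight terms in \eqref{eq:limit} are given in Appendix~\ref{app:values}.

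\section{Preliminaries}\label{sec:prelim}
Fix $N\geq1$ and put $\omega\df-2\pi i/N$.

\subsection{Letters and words}
A \emph{letter} is a tuple $\alpha=(a,b,s,d)$ with $a,b\in\ZZ/N\ZZ$ and integers $s\geq1$, $d\geq0$. Its weight is $|\alpha|\df s+d$. We attach to it the quasi-polynomial
\begin{equation}\label{eq:letters}
 p_\alpha(m,n)\df e^{\omega(am+bn)}\,\frac{m^{s-1}n^d}{(s-1)!},\qquad\text{so that}\qquad
 \widehat p_\alpha(m,n)=N\,\mathbf 1_{m\equiv b}\,\mathbf 1_{n\equiv a}\,\frac{m^{s-1}n^d}{(s-1)!},
\end{equation}
where the congruences are modulo~$N$. Both families are bases of the space of quasi-polynomials of period~$N$. We identify a \emph{word} $w=\alpha_1\cdots\alpha_r$ with $p_{\alpha_1}\otimes\dots\otimes p_{\alpha_r}$ and write $|w|\df|\alpha_1|+\dots+|\alpha_r|$. The words of weight~$k$ form a finite basis of $\cH_k(N)$, and $w\mapsto\widehat w$ is an automorphism of this space. Note that $\cZ_k(N)\subseteq\cZ_k(N')$ if $N$ divides~$N'$.

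\begin{lemma}\label{lem:closure}
Each space $\cZ_k$ is stable under $q\mapsto\xi q$ for roots of unity~$\xi$, and under $q\mapsto q^u$ for integers $u\geq1$. The space~$\cZ$ is an algebra and is stable under $q\frac{d}{dq}$.
\end{lemma}

\begin{proof}
In \eqref{eq:Psi} the two substitutions replace each $p_j(m,n)$ by $\xi^{mn}p_j(m,n)$ and by $\mathbf 1_{u\mid m}\,p_j(m/u,n)$ respectively. The derivative multiplies the summand by $\sum_jm_jn_j$. The series $\sum_{m\geq1}p(m,n)z^m$, with $p$ of period~$N$, are the linear combinations, with coefficients quasi-polynomial in~$n$ of period~$N$, of the rational functions of~$z$ that vanish at~$0$ and have poles only at $N$th roots of unity. So they are closed under multiplication. Splitting a product of two sums \eqref{eq:Psi} according to the relative order of their parts now shows that it lies in~$\cZ$.
\end{proof}

\subsection{The ordered product}
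Until the end of Section~\ref{sec:rows} we also fix $k\geq1$. Let $\cA$ be the free associative $\CC$-algebra on symbols~$X_\alpha$, one for each letter, modulo all monomials $X_w\df X_{\alpha_1}\cdots X_{\alpha_r}$ with $|w|>k$. It has finite dimension, and we give it the submultiplicative norm $\|\sum c_wX_w\|\df\sum|c_w|$. The ideal~$\cA_+$ spanned by the nonempty words satisfies $\cA_+^{k+1}=0$.

For an absolutely summable family $(y_i)$ in~$\cA_+$, indexed by a totally ordered set, we put
\[
 \prod_i(1+y_i)\df\sum_{r=0}^k\ \sum_{i_1<\dots<i_r}y_{i_1}\cdots y_{i_r}.
\]
Consecutive factors may be grouped at will. If $(y_i')$ is a second such family, and $\sum\|y_i\|$ and $\sum\|y_i'\|$ are at most~$S$, then changing one factor at a time gives
\begin{equation}\label{eq:lipschitz}
 \Bigl\|\prod_i(1+y_i)-\prod_i(1+y_i')\Bigr\|\leq k^2(1+S)^k\sum_i\|y_i-y_i'\|.
\end{equation}

For $s\geq1$ and $\Re x>0$ let
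\[
 \phi_s(x)\df\sum_{m\geq1}\frac{m^{s-1}}{(s-1)!}\,e^{-mx}.
\]
We have $\phi_1(x)=1/(e^x-1)$ and $\phi_{s+1}=-\phi_s'/s$. Hence $\phi_s$ is meromorphic on~$\CC$, has period $2\pi i$ and is bounded for $|\Re x|\geq1$. Its poles lie in $2\pi i\ZZ$, and $\phi_s(x)-x^{-s}$ is holomorphic at~$0$. Define
\begin{equation}\label{eq:A}
 A(n,x)\df1+\sum_{\alpha=(a,b,s,d)}h^s\,e^{\omega bn}\,x^d\,\phi_s(x-\omega a)\,X_\alpha.
\end{equation}
For $\Re h>0$ the coefficient of $X_\alpha$ in $A(n,nh)$ is $h^{|\alpha|}\sum_{m\geq1}p_\alpha(m,n)e^{-mnh}$. Therefore
\begin{equation}\label{eq:Phi}
 \Phi(h)\df\prod_{n\geq1}A(n,nh)=\sum_{|w|\leq k}h^{|w|}\,\Psi(w;e^{-h})\,X_w.
\end{equation}
Generating series of multiple $q$-zeta values are also written as ordered products over the parts in \cite[Section~5.2]{vI}.

\subsection{A ring of functions}
Write $\CC\{t\}$ for the ring of convergent power series. For $s\geq0$ let $\cL_s$ be the space of series $\varphi(x)=\sum_{m\geq1}c_me^{-mx}$, convergent for $\Re x>0$, with the following two properties:
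\begin{enumerate}[(a)]
\item $\varphi$ extends holomorphically to a neighbourhood of every point of $i\RR\setminus\omega\ZZ$;
\item for every $\nu\in\ZZ$, the function $t^s\varphi(\omega\nu+t)$ is given, for small $t$ with $\Re t>0$, by an element of $\CC\{t\}[\log t]$.
\end{enumerate}
For instance, $\phi_s(x-\omega a)\in\cL_s$. Logarithms are principal unless stated otherwise. Let $\cS_s$ be the span of the $\cA_+$-valued functions
\begin{equation}\label{eq:generator}
 (n,x)\longmapsto e^{\omega bn}\,x^d\,\varphi(x)\,X_w\qquad(b\in\ZZ/N\ZZ,\ \ 0\leq d<|w|\leq k,\ \ \varphi\in\cL_s).
\end{equation}
We write $\partial$ for the derivative with respect to~$x$, and put
\[
 IF(n,x)\df\int_0^\infty F(n,x+u)\,du,\qquad \rho(x)\df\min\bigl(1,\operatorname{dist}(x,\omega\ZZ)\bigr),
\]
so that $\partial IF=-F$. The letter $C$ denotes a positive constant that may change from line to line.

\begin{lemma}\label{lem:ring}
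For $s,s'\geq0$ we have $\cS_s\cS_{s'}\subseteq\cS_{s+s'}$, $\partial\cS_s\subseteq\cS_{s+1}$ and $I\cS_{s+1}\subseteq\cS_s$. Every $F\in\cS_s$ satisfies
\begin{equation}\label{eq:bound}
 \|F(n,x)\|\ll\rho(x)^{-s}\Bigl(\log\frac2{\rho(x)}\Bigr)^C(1+|x|)^k\,e^{-\Re x}\qquad(n\in\ZZ,\ \Re x>0).
\end{equation}
\end{lemma}

\begin{proof}
The first two inclusions follow from the definitions and $\cL_s\subseteq\cL_{s+1}$. Every primitive of an element of $t^{-s-1}\CC\{t\}[\log t]$ lies in $t^{-s}\CC\{t\}[\log t]$, so that $I\cL_{s+1}\subseteq\cL_s$. The third inclusion then follows by induction on~$d$ from
\[
 I(x^d\varphi)=x^d\,I\varphi+d\,I(x^{d-1}I\varphi).
\]
A function $\varphi\in\cL_s$ has period $2\pi i$ and is $O(e^{-\Re x})$ for $\Re x\geq1$. On a period rectangle with $0<\Re x\leq1$ it is $O(\rho^{-s}\log^C(2/\rho))$ by (a), (b) and compactness. This gives \eqref{eq:bound}.
\end{proof}

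Regarding $h$ as an indeterminate, we obtain two rings
\[
 \cR\df\CC\oplus\bigoplus_{s\geq0}h^s\cS_s\ \subset\ \overline{\cR}\df\CC\oplus\prod_{s\geq0}h^s\cS_s.
\]
Both are stable under $h\partial$ and under $n\mapsto n+1$, and $A\in\cR$. The next definition describes an element of~$\cR$ at $x=\omega\nu+h\lambda$ for small~$h$. The variable~$\Lambda$ stands for $\log h$.

\begin{definition}\label{def:principal}
Let $F=h^sF_s$ with $F_s\in\cS_s$, and let $\nu\geq0$ and $l$ be integers. Write $t^sF_s(l,\omega\nu+t)=\sum_jf_j(t)(\log t)^j$ with $f_j\in\cA\otimes\CC\{t\}$. The \emph{leading part} of~$F$ at $\omega\nu$ is
\[
 F^\circ_\nu(l,\lambda)\df\lambda^{-s}\sum_jf_j(0)\,(\Lambda+\log\lambda)^j.
\]
We extend this linearly to~$\cR$, with $1^\circ_\nu=1$.
\end{definition}

\begin{lemma}\label{lem:principal}\mbox{}
\begin{enumerate}[\upshape(i)]
\item The map $F\mapsto F^\circ_\nu$ is multiplicative, and $(h\partial F)^\circ_\nu=\frac{\partial}{\partial\lambda}F^\circ_\nu$.
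\item On each residue class of $\nu$ modulo~$N$, the function $F^\circ_\nu(l,\lambda)$ is a polynomial in $\nu$ and~$\Lambda$. For every nonempty word~$w$, its coefficient of $X_w$ has degree less than~$|w|$ in~$\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by multiplying and differentiating the local expansions. For the function \eqref{eq:generator}, the factor $x^d$ contributes $(\omega\nu)^d$ to the leading part, and the expansion of $\varphi$ at $\omega\nu$ depends only on $\nu$ modulo~$N$. This proves~(ii).
\end{proof}

\section{Solving the difference equation}\label{sec:solving}
The tails of the product \eqref{eq:Phi} satisfy $Y(n,x)=A(n,x)\,Y(n+1,x+h)$ at $x=nh$. We solve this equation as a power series in~$h$, and use a truncation of the solution to bring the factors of the product close to~$1$.

\subsection{The formal solution}
Define the shift operator $\sigma$ on $\overline\cR$ by
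\[
 \sigma F(n,x)\df\sum_{j\geq0}\frac{(h\partial)^j}{j!}F(n+1,x).
\]

\begin{proposition}\label{prop:formal}
There is an element $Y\in1+\prod_{s\geq0}h^s\cS_s$ with $Y=A\cdot\sigma Y$.
\end{proposition}

\begin{proof}
On functions that depend on $n$ through the factor $e^{\omega bn}$, the operator $\sigma$ acts as $e^{\omega b}e^{h\partial}$. On these functions we define the Euler--Maclaurin operator
\[
 \Sigma\df\frac{1}{1-e^{\omega b}e^{h\partial}}\quad(b\not\equiv0),\qquad\qquad
 \Sigma\df\frac{h\partial}{e^{h\partial}-1}\circ h^{-1}I\quad(b\equiv0),
\]
where the fractions are expanded as power series in $h\partial$. By Lemma~\ref{lem:ring} this gives a linear map $\Sigma\colon\prod_{s\geq1}h^s\cS_s\to\prod_{s\geq0}h^s\cS_s$, and $(1-\sigma)\Sigma$ is the identity. The operator $\Theta(F)\df\Sigma\bigl((A-1)\cdot\sigma F\bigr)$ on $\overline\cR$ increases the length of words, so $\Theta^{k+1}=0$. Hence $Y\df\sum_{r=0}^k\Theta^r(1)$ satisfies $Y=1+\Theta(Y)$. Applying $1-\sigma$ gives $Y-\sigma Y=(A-1)\cdot\sigma Y$.
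\end{proof}

Put $K\df2k+2$. Let $G$ and $\widetilde G$ be obtained from $Y$ and $\sigma Y$ by omitting all terms of degree greater than~$K$ in~$h$, and write $G=1+\sum_{s=0}^KG_s$ with $G_s\in h^s\cS_s$. Then $G$ and $G^{-1}=\sum_{r=0}^k(1-G)^r$ lie in~$\cR$. By Proposition~\ref{prop:formal},
\[
 H\df G^{-1}(A\widetilde G-G)\in\bigoplus_{s>K}h^s\cS_s.
\]
For a complex number $h$ with $\Re h>0$ we define
\[
 E(n,x)\df(G^{-1}A)(n,x)\;G(n+1,x+h).
\]
By \eqref{eq:bound} we have $G(n,nh)\to1$ as $n\to\infty$. The product \eqref{eq:Phi} therefore telescopes to
\begin{equation}\label{eq:gauge}
 \Phi(h)=G(1,h)\prod_{n\geq1}E(n,nh).
\end{equation}
Taylor's formula with integral remainder, applied to each $G_s$, gives
\begin{equation}\label{eq:taylor}
 E(n,x)=1+H(n,x)+(G^{-1}A)(n,x)\sum_{s=0}^K\int_0^1(1-u)^{K-s}\,W_s(n,x+uh)\,du,
\end{equation}
where $W_s(n,x)\df(h\partial)^{K+1-s}G_s(n+1,x)/(K-s)!$ lies in $h^{K+1}\cS_{K+1}$.

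We make the same construction with the leading parts, and put
\begin{equation}\label{eq:Ecirc}
 E^\circ_\nu(l,\lambda)\df G^\circ_\nu(l,\lambda)^{-1}\,A^\circ_\nu(l,\lambda)\,G^\circ_\nu(l+1,\lambda+1).
\end{equation}
Here the segment from $\lambda$ to $\lambda+1$ has to avoid~$0$, and we allow any branch of the logarithm that is continuous on it. By Lemma~\ref{lem:principal}(i) and Taylor's formula in~$\lambda$, the identity \eqref{eq:taylor} holds for $E^\circ_\nu$, with leading parts throughout and $\lambda+u$ in place of $x+uh$. Hence, by Lemma~\ref{lem:principal}(ii),
\begin{equation}\label{eq:Ecircbound}
 \|E^\circ_\nu(l,\lambda)-1\|\ll(1+\nu)^{2k}\,|\lambda|^{-2k-3}\,\bigl(1+|\Lambda|+|\log\lambda|\bigr)^C,
\end{equation}
uniformly as long as the distance from the segment to~$0$ is bounded below.

\subsection{From the parts to a lattice}
Fix $\tau\in\HH$; implied constants may depend on it. For a large integer~$M$ we specialise
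\begin{equation}\label{eq:h}
 h=\frac{\omega}{N(M-\tau)},\qquad\Lambda=\log h.
\end{equation}
Then $e^{-h}$ is the point $q_M$ of Theorem~\ref{thm:limit}, and
\[
 |h|\asymp M^{-1},\qquad\Re h\asymp M^{-2},\qquad-\tfrac\pi2<\arg h<0.
\]
Order the set
\[
 \Gamma\df\{(\nu,l)\in\ZZ^2 : \nu\geq1\}\cup\{(0,l) : l\geq1\}
\]
lexicographically, and attach to $(\nu,l)\in\Gamma$ the lattice point $\lambda\df l+N\nu\tau$. We have $|\lambda+u|\asymp|\lambda|\asymp|l|+\nu$ for $0\leq u\leq1$. Every integer $n\geq1$ can be written in exactly one way as
\[
 n=\nu NM+l\qquad\text{with }(\nu,l)\in\Gamma\text{ and }-\tfrac12NM<l\leq\tfrac12NM.
\]
The map $n\mapsto(\nu,l)$ preserves the order, and
\begin{equation}\label{eq:nh}
 n\equiv l\pmod N,\qquad nh=\omega\nu+h\lambda.
\end{equation}

\begin{lemma}\label{lem:estimates}
Let $F\in h^s\cS_s$. Uniformly for $n\geq1$ and $0\leq u\leq1$ we have
\begin{equation}\label{eq:global}
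 \|F(n,(n+u)h)\|\ll|\lambda|^{k-s}(\log M)^C.
\end{equation}
If moreover $|\lambda|\leq M^{1/2}$, then
\begin{equation}\label{eq:local}
 \|F(n,(n+u)h)-F^\circ_\nu(l,\lambda+u)\|\ll|\lambda|^{k+1}M^{-1}(\log M)^C.
\end{equation}
\end{lemma}

\begin{proof}
Put $x=(n+u)h$. For $j\in\ZZ$ we have
\[
 |x-\omega(\nu+j)|=|h|\,\bigl|l+u-jNM+N(\nu+j)\tau\bigr|\asymp|h|\bigl(|l+u-jNM|+|\nu+j|\bigr).
\]
If $j\neq0$, then $|l+u-jNM|\geq\frac14|j|NM\gg|l|+|j|$. So the right-hand side is $\gg|h\lambda|$ for all~$j$, and $\rho(x)\gg\min(1,|h\lambda|)$. In particular,
\[
 \log\frac2{\rho(x)}\ll\log M,\qquad\frac{|h|}{\rho(x)}\ll\frac{1+|h\lambda|}{|\lambda|}.
\]
As $n\geq\frac12\nu NM$, we have $\Re x\gg\nu/M$. Hence $|h\lambda|\ll1+\nu/M\ll1+\Re x$, so that $(1+|h\lambda|)^se^{-\Re x}$ is bounded. Finally $1+|x|\ll1+\nu\ll|\lambda|$. Now \eqref{eq:global} follows from \eqref{eq:bound}.

For \eqref{eq:local} we may assume that $h^{-s}F$ is the function \eqref{eq:generator}. By \eqref{eq:nh} we have $x=\omega\nu+t$ with $t=h(\lambda+u)$. Here $\Re t>0$ and $M^{-1}\ll|t|\ll M^{-1/2}$. Since $0\leq\arg(\lambda+u)<\pi$, we also have $\log t=\Lambda+\log(\lambda+u)$. The function $\varphi$ has only $N$ different local expansions, and $x^d=(\omega\nu)^d+O((1+\nu)^d|t|)$. So the series in Definition~\ref{def:principal} satisfy $\|f_j(t)-f_j(0)\|\ll(1+\nu)^k|t|$, uniformly in~$\nu$. As $h^st^{-s}=(\lambda+u)^{-s}$ is bounded, this gives \eqref{eq:local}.
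\end{proof}

\begin{proposition}\label{prop:lattice}
With $h$ and $\Lambda$ as in \eqref{eq:h},
\[
 \Phi(h)=G^\circ_0(1,1)\prod_{(\nu,l)\in\Gamma}E^\circ_\nu(l,\,l+N\nu\tau)+O\bigl(M^{-1/(2k+5)}\bigr),
\]
and the product converges absolutely.
\end{proposition}

\begin{proof}
For $(\nu,l)\in\Gamma$ put $E_{\nu,l}\df E(n,nh)$ if $(\nu,l)$ corresponds to an integer~$n$, and $E_{\nu,l}\df1$ otherwise. By \eqref{eq:taylor} and \eqref{eq:global}, and by \eqref{eq:Ecircbound},
\begin{equation}\label{eq:cube}
 \|E_{\nu,l}-1\|\ll\frac{(\log M)^C}{|\lambda|^3},\qquad
 \|E^\circ_\nu(l,\lambda)-1\|\ll\frac{(\log M+|\log\lambda|)^C}{|\lambda|^3}.
\end{equation}
Both bounds are summable over~$\Gamma$, with sum $O((\log M)^C)$.

Put $B\df M^{1/(2k+4)}$. For large~$M$, each of the $O(B^2)$ points with $|\lambda|\leq B$ corresponds to an integer~$n$. At these points we apply Lemma~\ref{lem:estimates} to the two factors of~$E$, with $u=0$ and $u=1$ respectively, and find
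\[
 \|E_{\nu,l}-E^\circ_\nu(l,\lambda)\|\ll B^{2k+1}M^{-1}(\log M)^C.
\]
At the other points we use \eqref{eq:cube}. This gives
\[
 \sum_{(\nu,l)\in\Gamma}\|E_{\nu,l}-E^\circ_\nu(l,\lambda)\|\ll\bigl(B^{2k+3}M^{-1}+B^{-1}\bigr)(\log M)^C\ll B^{-1}(\log M)^C.
\]
By \eqref{eq:lipschitz} the two products over~$\Gamma$ differ by $O(B^{-1}(\log M)^C)$, and both are $O((\log M)^C)$. Lemma~\ref{lem:estimates} also shows that $G(1,h)$ is $O((\log M)^C)$ and differs from $G^\circ_0(1,1)$ by $O(M^{-1}(\log M)^C)$. The claim now follows from \eqref{eq:gauge}.
\end{proof}

\section{\texorpdfstring{From the lattice to $q$-series}{From the lattice to q-series}}\label{sec:rows}
In this section $\Lambda$ is at first an arbitrary complex number. We show that each row $\nu\geq1$ of the product in Proposition~\ref{prop:lattice} has the shape of a single factor of \eqref{eq:Phi}, with $\nu$ in the role of the part.

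\subsection{A single row}
For $\nu\geq1$ and $z\in\HH$ put
\[
 T_\nu(z)\df\prod_{l\in\ZZ}E^\circ_\nu(l,z+l),
\]
which converges by \eqref{eq:Ecircbound}. This is the connection matrix, in the sense of Birkhoff \cite{Bi}, of the difference equation with coefficient
\begin{equation}\label{eq:Acirc}
 A^\circ_\nu(l,\lambda)=1+\sum_{\alpha=(a,b,s,d)}\mathbf 1_{\nu\equiv a}\,e^{\omega bl}\,(\omega\nu)^d\,\lambda^{-s}X_\alpha.
\end{equation}
Its coefficients are regularised multitangent functions with periodic twists. The following proposition is a version of their reduction to monotangent functions (see Bouillot \cite{Bo}) that keeps track of the dependence on~$\nu$.

\begin{proposition}\label{prop:row}
For each nonempty word $w$ with $|w|\leq k$ there is a quasi-polynomial $\kappa_w$ of period~$N$, with coefficients in $\CC[\Lambda]$ and with all terms of weight less than~$|w|$, such that for all $\nu\geq1$ and $z\in\HH$
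\[
 T_\nu(z)=1+\sum_{m\geq1}\Bigl(\sum_\alpha\omega^{|\alpha|}\,\widehat p_\alpha(m,\nu)\,X_\alpha+\sum_w\kappa_w(m,\nu)\,X_w\Bigr)\,\ee\Bigl(\frac{mz}N\Bigr).
\]
\end{proposition}

\begin{proof}
We first continue $T_\nu$ to the whole plane. For $j\in\ZZ$ put
\begin{align*}
 U_j(z)&\df\lim_{L\to\infty}\Bigl(\prod_{j\leq l<L}A^\circ_\nu(l,z+l)\Bigr)\,G^\circ_\nu(L,z+L),\\
 V_j(z)&\df\lim_{L\to\infty}G^\circ_\nu(-L,z-L)^{-1}\prod_{-L\leq l<j}A^\circ_\nu(l,z+l).
\end{align*}
In the logarithms we take the argument in $(-\pi,\pi)$ for~$U_j$ and in $(0,2\pi)$ for~$V_j$; the two choices agree on~$\HH$. Increasing $L$ by one multiplies the first expression on the right by $E^\circ_\nu(L,z+L)$, and the second on the left by $E^\circ_\nu(-L-1,z-L-1)$. By \eqref{eq:Ecircbound} the products of these factors over all sufficiently large~$L$ converge uniformly on any given compact subset of~$\CC$. So $U_j$ and $V_j$ are meromorphic on~$\CC$. The poles of $U_j$ are among the integers $z\leq-j$, and those of $V_j$ are among the integers $z>-j$.

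By \eqref{eq:Ecirc} the partial products of $T_\nu$ telescope, so that for every $l\in\ZZ$
\begin{equation}\label{eq:VAU}
 T_\nu(z)=V_l(z)\,U_l(z)=V_l(z)\,A^\circ_\nu(l,z+l)\,U_{l+1}(z).
\end{equation}
Hence $T_\nu$ is meromorphic on~$\CC$ with poles in~$\ZZ$. It has period~$N$, because $E^\circ_\nu(l,\lambda)$ has period~$N$ in~$l$.

Next we bound $T_\nu$ for $0\leq\Re z\leq N$ and $|\Im z|\geq2$. There we have, with the respective branches,
\[
 U_0(z)=G^\circ_\nu(0,z)\prod_{l\geq0}E^\circ_\nu(l,z+l),\qquad
 V_0(z)=\Bigl(\prod_{l<0}E^\circ_\nu(l,z+l)\Bigr)G^\circ_\nu(0,z)^{-1}.
\]
For fixed $\nu$ and~$\Lambda$, both infinite products tend to~$1$ as $|\Im z|\to\infty$, by \eqref{eq:Ecircbound}. Thus $T_\nu(z)=O((\log|z|)^C)$ in this region. Moreover $T_\nu(z)\to1$ as $\Im z\to+\infty$, since there the two factors involving $G^\circ_\nu$ cancel.

Let $t_{l,s}(\nu)\in\cA$ be the coefficient of $(z+l)^{-s}$ in the Laurent expansion of $T_\nu$ at $z=-l$. The function $\omega^s\phi_s(\omega(z+l))$ has period~$N$, has poles only at $z\equiv-l$ modulo~$N$, and has polar part $(z+l)^{-s}$ at $z=-l$. We claim that
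\begin{equation}\label{eq:partialfractions}
 T_\nu(z)=1+\sum_{l\bmod N}\ \sum_{s\geq1}t_{l,s}(\nu)\,\omega^s\phi_s\bigl(\omega(z+l)\bigr).
\end{equation}
Indeed, the difference of the two sides is entire and $O(\log^C(2+|z|))$. So it is constant by Liouville's theorem, and it tends to~$0$ as $\Im z\to+\infty$.

It remains to determine the $t_{l,s}(\nu)$ up to lower weight. Restrict $\nu$ to a residue class modulo~$N$. By Lemma~\ref{lem:principal}(ii) the expressions defining $U_j$ and $V_j$ are polynomials in $\nu$ and~$\Lambda$. Their coefficient of the empty word is~$1$, their coefficient of any other~$X_w$ has degree less than $|w|$ in~$\nu$, and their degree in~$\Lambda$ is bounded independently of~$L$. By interpolation the same holds for the limits. Call $|w|-d-s$ the \emph{defect} of a term $\Lambda^i\nu^d(z+l)^{-s}X_w$, where $s\in\ZZ$. All terms of $A^\circ_\nu(l,z+l)$ have defect~$0$, by \eqref{eq:Acirc}. As $V_l$ and $U_{l+1}$ are holomorphic at $z=-l$, all terms in the expansions of $V_l-1$ and $U_{l+1}-1$ at that point have positive defect. Defects add under multiplication, so \eqref{eq:VAU} gives
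\[
 t_{l,s}(\nu)=\sum_{a,b,d}\mathbf 1_{\nu\equiv a}\,e^{\omega bl}(\omega\nu)^dX_{(a,b,s,d)}+\bigl(\text{terms }\Lambda^i\nu^dX_w\text{ with }d+s<|w|\bigr),
\]
where the coefficients of the last terms depend only on $s$ and on the classes of $l$ and $\nu$ modulo~$N$. Insert this into \eqref{eq:partialfractions}, together with
\[
 \phi_s\bigl(\omega(z+l)\bigr)=\sum_{m\geq1}\frac{m^{s-1}}{(s-1)!}\,e^{-\omega lm}\,\ee\Bigl(\frac{mz}N\Bigr)\qquad(z\in\HH).
\]
Since $\sum_{l\bmod N}e^{\omega l(b-m)}=N\,\mathbf 1_{m\equiv b}$, the first sum produces the terms $\omega^{|\alpha|}\widehat p_\alpha(m,\nu)X_\alpha$, by \eqref{eq:letters}. The remaining terms produce periodic multiples of $\Lambda^im^{s-1}\nu^dX_w$ with $s+d<|w|$, which define the~$\kappa_w$.
\end{proof}

\subsection{The limit}
\begin{proof}[Proof of Theorem~\ref{thm:limit}]
The case $k=0$ is trivial, and by linearity we may assume that $w$ is a word of weight $k\geq1$. The row $\nu=0$ contributes to Proposition~\ref{prop:lattice} the factor
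\begin{equation}\label{eq:rowzero}
 Z\df G^\circ_0(1,1)\prod_{l\geq1}E^\circ_0(l,l)=\lim_{L\to\infty}\Bigl(\prod_{1\leq l<L}A^\circ_0(l,l)\Bigr)G^\circ_0(L,L).
\end{equation}
It does not depend on~$\tau$. As a limit of polynomials in~$\Lambda$ of bounded degree, it lies in $1+\cA_+[\Lambda]$. Grouping the other factors by rows, we obtain
\begin{equation}\label{eq:final}
 \Phi(h)=Z\prod_{\nu\geq1}T_\nu(N\nu\tau)+O\bigl(M^{-1/(2k+5)}\bigr)\qquad(\Lambda=\log h).
\end{equation}
At $z=N\nu\tau$ we have $\ee(mz/N)=q^{m\nu}$. By Proposition~\ref{prop:row}, the coefficient of $X_w$ in the main term of \eqref{eq:final} is therefore
\[
 \sum_{w=w_0w_1\cdots w_r}Z_{w_0}\,\Psi(\tilde p_{w_1}\otimes\dots\otimes\tilde p_{w_r};q).
\]
Here $w_1,\dots,w_r$ are nonempty and $Z_{w_0}\in\CC[\Lambda]$ is the coefficient of $X_{w_0}$ in~$Z$. Further, $\tilde p_\alpha=\omega^{|\alpha|}\widehat p_\alpha+\kappa_\alpha$ for a letter~$\alpha$, and $\tilde p_v=\kappa_v$ for a longer word~$v$. Every term in which $w_0$ is nonempty or some $\kappa_v$ occurs has weight less than~$k$. So the coefficient lies in
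\[
 \omega^k\,\Psi(\widehat w;q)+\cZ_{k-1}(N)[\Lambda].
\]
By \eqref{eq:Phi}, the coefficient of $X_w$ on the left of \eqref{eq:final} is $h^k\Psi(w;q_M)$. Dividing by $\omega^k$ and using
\[
 \log h=\log\frac{2\pi}{N^2}-\frac{\pi i}2-\log M+O(M^{-1})
\]
gives \eqref{eq:limit}.
\end{proof}

\begin{remark}\label{rem:MES}
Let $N=1$, and consider only words whose letters have $d=0$ and $s\geq2$. The coefficient in~$G$ of such a nonempty word is divisible by~$h$, so its leading part tends to~$0$ as $|\lambda|\to\infty$. In $Z$ and $T_\nu$ we may then omit the factors $G^\circ_\nu$. The coefficient of $X_w$ in the main term of \eqref{eq:final} becomes the sum of $\lambda_1^{-s_1}\cdots\lambda_r^{-s_r}$ over increasing sequences in~$\Gamma$, summed row by row. This is a multiple Eisenstein series.
\end{remark}

\section{Linear independence}\label{sec:independence}

\subsection{Weight and growth}
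We now use the same points for all levels. Put
\[
 q(M,\tau)\df\ee\Bigl(\frac1{M-\tau}\Bigr),
\]
and let $M$ tend to $+\infty$ through the integers.

\begin{proposition}\label{prop:growth}
Let $k\geq0$ and $f\in\cZ_k(N)$.
\begin{enumerate}[\upshape(i)]
\item For every $\tau\in\HH$ we have $f(q(M,\tau))=O(M^k(\log M)^C)$.
\item If $f(q(M,\tau))=o(M^k)$ for every $\tau\in\HH$, then $f\in\cZ_{k-1}(N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $M=N^2M'+j$ with $0\leq j<N^2$, then $M-\tau=N^2(M'-\tau')$ with $\tau'=(\tau-j)/N^2$. So (i) follows from Theorem~\ref{thm:limit}, applied in each residue class and each weight up to~$k$.

For (ii), consider two subspaces of $\cH_k(N)$:
\begin{align*}
 \mathcal K&\df\{w : \Psi(w)\in\cZ_{k-1}(N)\},\\
 \mathcal K'&\df\{w : \Psi(w;q(M,\tau))=o(M^k)\text{ for all }\tau\in\HH\}.
\end{align*}
By (i) we have $\mathcal K\subseteq\mathcal K'$. Let $w\in\mathcal K'$. The point $q_M$ of Theorem~\ref{thm:limit} is $q(N^2M,N^2\tau)$, so the left-hand side of \eqref{eq:limit} tends to~$0$ for every~$\tau$. A polynomial in $\log M$ that tends to~$0$ vanishes identically. Hence $\Psi(\widehat w)=-g_0$, that is, $\widehat w\in\mathcal K$. The Fourier transform thus maps $\mathcal K'$ injectively into~$\mathcal K$. As the dimensions are finite, $\mathcal K'=\mathcal K$.

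Finally, write $f=\Psi(w)+g$ with $w\in\cH_k(N)$ and $g\in\cZ_{k-1}(N)$. By (i) the hypothesis of (ii) means that $w\in\mathcal K'$. So $w\in\mathcal K$ and $f\in\cZ_{k-1}(N)$.
\end{proof}

\subsection{Relations with variable coefficients}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
An invertible linear change with constant coefficients does not affect the statement. So we may assume that $f_j\in\cZ_{k_j}$ and that, for each~$k$, the $f_j$ with $k_j=k$ are linearly independent modulo $\cZ_{k-1}$. The $r_j$ extend to the closure of~$\Omega$ with a common H\"older exponent $0<\eta\leq1$. Suppose that they are not all zero, and let $k$ be the largest $k_j$ with $r_j\neq0$.

Let $\xi\in D$ be a root of unity and put
\[
 f\df\sum_{k_j=k}r_j(\xi)\,f_j\in\cZ_k.
\]
On $\Omega$ the given relation reads
\[
 f=\sum_{k_j=k}\bigl(r_j(\xi)-r_j\bigr)f_j-\sum_{k_j<k}r_jf_j.
\]
For $\tau\in\HH$ and large $M$, the point $\xi\,q(M,\tau)$ lies in $\Omega$, at distance $O(1/M)$ from~$\xi$. By Lemma~\ref{lem:closure} we may apply Proposition~\ref{prop:growth}(i) to the series $f_j(\xi q)\in\cZ_{k_j}$. This gives
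\[
 f\bigl(\xi\,q(M,\tau)\bigr)=O\bigl(M^{k-\eta}(\log M)^C\bigr).
\]
By Proposition~\ref{prop:growth}(ii) the series $f(\xi q)$ lies in $\cZ_{k-1}$, and hence so does~$f$. By the choice of the $f_j$ it follows that $r_j(\xi)=0$ whenever $k_j=k$.

The roots of unity are dense in the unit circle, so these $r_j$ vanish on an arc of the boundary of~$\Omega$. By the Schwarz reflection principle they vanish identically. This contradicts the choice of~$k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zudilin}]
After clearing denominators we have a relation with polynomial coefficients. By Theorem~\ref{thm:main} the bi-brackets involved are linearly dependent over~$\CC$. They lie in $\QQ[[q]]$, so they are linearly dependent over~$\QQ$.
\end{proof}

\subsection{Applications}
\begin{proof}[Proof of Corollary~\ref{cor:algebraic}]
Suppose that $f\in\cZ$ continues meromorphically across a point of the unit circle. Then it is holomorphic near the closure of some disc $D$ centred on the circle. Theorem~\ref{thm:main}, applied to the relation $1\cdot f-f\cdot1=0$, shows that $f$ and $1$ are linearly dependent over~$\CC$.

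The convergent holonomic series form a ring. Consider a linear relation with coefficients in this ring between finitely many distinct monomials in the given elements. These monomials lie in~$\cZ$ by Lemma~\ref{lem:closure}, and they are linearly independent over~$\CC$. The differential equations of the coefficients have finitely many singular points. So we can continue the relation along a radius to a small disc, centred on the unit circle, near whose closure all coefficients are holomorphic. By Theorem~\ref{thm:main} they are zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BZ}]
Bachmann and K\"uhn \cite[Section~2]{BK} showed that the series $(1-q)^{-k_1-\dots-k_r}\zeta_q(k_1,\dots,k_r)$ is a linear combination of bi-brackets. So it suffices to show that $\sum_k(1-q)^kf_k=0$, with $f_k\in\cZ$, forces all $f_k$ to vanish. Expand the $f_k$ in a basis of their span. By Theorem~\ref{thm:main} the coefficient of each basis element in the relation is the zero polynomial, which proves the claim.
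\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:shifts}]
Write $\pi_j(n)$ as a polynomial in $u_jn+v_j$. Since $\cZ$ is stable under $q\frac d{dq}$, we may absorb it into $c_j$ and assume that $\pi_j=1$. Put $u\df u_1\cdots u_t$ and $e_j\df uv_j/u_j$, so that the $e_j$ are distinct integers, and let
\[
 F_j\df\sum_{n\,:\,u_jn+v_j>0}c_j(u_jn+v_j)\,q^{un+e_j}.
\]
This series arises from $\sum_{n\geq1}c_j(n)q^n$ by restricting the exponents to a residue class modulo~$u_j$ and then substituting $q^{u/u_j}$ for~$q$. The restriction is a linear combination of substitutions $q\mapsto\xi q$. Hence $F_j\in\cZ$ by Lemma~\ref{lem:closure}.

By assumption $\sum_jq^{-e_j}F_j$ is a Laurent polynomial. Choose a basis $1,g_1,\dots,g_s$ of the span of $1,F_1,\dots,F_t$, and let $\beta_{ij}$ be the coefficient of $g_i$ in~$F_j$. Theorem~\ref{thm:main} gives $\sum_j\beta_{ij}q^{-e_j}=0$ for every~$i$, so all $\beta_{ij}$ vanish. Thus each $F_j$ is constant. It has no constant term, so $F_j=0$.
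\end{proof}

\appendix
\section{First values}\label{app:values}
Table~\ref{tab:values} lists the lower-weight term $\sum_jg_j(\log M)^j$ of \eqref{eq:limit} in the simplest cases. For a single letter~$\alpha$ we have $\kappa_\alpha=0$ by \eqref{eq:VAU}, so this term is $\omega^{-|\alpha|}$ times the coefficient of $X_\alpha$ in \eqref{eq:rowzero}. For $N=1$ only the part of $G$ of degree~$0$ in~$h$ survives in that limit. Its coefficient of $X_\alpha$ is $I(x^d\phi_1)$ if $s=1$, and $0$ otherwise. The first three rows, the first of which is \eqref{eq:divisor}, now follow from
\[
 I\phi_1(x)=-\log(1-e^{-x}),\qquad\int_0^\infty x^d\phi_1(x)\,dx=d!\,\zeta(d+1)\quad(d\geq1).
\]
The last two rows follow from the second one and the identities
\[
 \Psi(m\otimes m)=\tfrac12\Psi(m)^2-\tfrac1{12}\Psi(m^3-m),\qquad\Psi\bigl((-1)^nm;q\bigr)=2\Psi(m;q^2)-\Psi(m;q).
\]

\begin{table}[ht]
\caption{The lower-weight terms in Theorem~\ref{thm:limit}. Here $a,b\geq1$, and the first row refers to the constant polynomial in depth one.}\label{tab:values}
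\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}lllll@{}}
\toprule
$N$ & $k$ & $w$ & $\widehat w$ & $\sum_jg_j(\log M)^j$\\
\midrule
$1$ & $1$ & $m^0n^0$ & $w$ & $\frac i{2\pi}\bigl(\gamma+\log\frac M{2\pi}\bigr)-\frac14$\\
$1$ & $a+1$ & $m^a$ or $n^a$ & $w$ & $a!\,\zeta(a+1)/(-2\pi i)^{a+1}$\\
$1$ & $a+b+1$ & $m^an^b$ & $w$ & $0$\\
$1$ & $4$ & $m\otimes m$ & $w$ & $\frac1{1920}-\frac18\Psi(m)$\\
$2$ & $2$ & $(-1)^nm$ & $2m\,\mathbf 1_{m\text{ odd}}\,\mathbf 1_{n\text{ even}}$ & $\frac1{12}$\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
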